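\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\qed{{\hspace{2mm}{\hfill \small $\Box$}}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On discrete characters, Dehn fillings, and non-zero degree maps:\\ a short proof of a theorem of Boileau and Boyer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{General introduction}

A non-zero degree map between knot manifolds can be Dehn filled, and so produces infinitely many maps between closed manifolds. Shicheng Wang asked whether infinite families of non-zero degree maps between Dehn fillings always arise in this way. Boileau and Boyer addressed the question through a structure theorem for sequences of discrete characters of a small knot manifold \cite[Theorem 1.5]{BB} and its counterpart for maps \cite[Theorem 1.7]{BB}. We regard this pair as the main result of their paper and give a short proof of both statements. The proof also removes their assumptions on volume and on boundary slopes. It uses no result of \cite{BB}, which we quote with the numbering of the arXiv version.

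We first fix some terminology. Manifolds and surfaces are connected and orientable. As in \cite{BB}, a compact irreducible $3$-manifold $M$ bounded by one incompressible torus is called a {\it knot manifold}. A compact, properly embedded surface in $M$ is {\it essential} if it is $\pi_1$-injective and is neither a sphere nor boundary parallel. If no closed surface is essential, $M$ is {\it small}. A {\it slope} $\alpha$ is a primitive element of $\pi_1(\partial M)$, taken up to sign, and $M(\alpha)$ is the corresponding Dehn filling. The slopes of the boundary curves of essential surfaces are the {\it boundary slopes}.

A compact $3$-manifold is {\it hyperbolic} if its interior is $\HH^3/\Gamma$ for a torsion-free lattice $\Gamma\subset PSL_2(\C)$. A {\it domination} is a non-zero degree map $(W,\partial W)\to(V,\partial V)$. It is {\it strict} if $V$ is not homeomorphic to $W$. We call $W$ {\it ${\cal H}$-minimal} if it strictly dominates no hyperbolic manifold.

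We write $X(W)$ for the $PSL_2(\C)$-character variety of $\pi_1(W)$. For hyperbolic $W$, a component of $X(W)$ is {\it principal} if it contains the character of a discrete faithful representation. A {\it Kleinian group} is a discrete subgroup of $PSL_2(\C)$. A group or a representation is {\it elementary} if it has a finite orbit in $\HH^3\cup S^2_\infty$. Finally, a representation $\rho$ of $\pi_1(M)$ {\it has slope $\alpha$} if $\alpha$ generates the kernel of $\rho|\pi_1(\partial M)$. Thus $\rho$ has a slope exactly when $\rho(\pi_1(\partial M))\cong\Z$.

\subsection{Discrete characters and domination}

The following two theorems are proved in \S\ref{proofs}.

\begin{thm}\label{characters}
Let $M$ be a small knot manifold and $X_0$ a component of $X(M)$. Let $\chi_n\in X_0$ be distinct characters of representations $\rho_n$ whose images $\Gamma_n$ are non-elementary, torsion-free Kleinian groups. Then $\rho_n$ has a slope $\alpha_n$ for $n\gg0$, and along a subsequence one of the following holds. \\
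$(a)$ The $\alpha_n$ are all equal to one boundary slope of $M$. \\
$(b)$ The $\chi_n$ converge to the character of a discrete, non-elementary, torsion-free representation $\rho_0$ of non-zero volume, and there is a hyperbolic knot manifold $N$ such that:
\begin{itemize}
\item[$(i)$] $\rho_0$ is injective on $\pi_1(\partial M)$, and $\rho_0(\pi_1(M))$ is a finite index subgroup of $\pi_1(N)\subset PSL_2(\C)$;
\item[$(ii)$] there are slopes $\beta_n$ on $\partial N$ and isomorphisms $\pi_1(N(\beta_n))\cong\Gamma_n$ for which $\chi_n$ is the character of
$\pi_1(M)\stackrel{\rho_0}{\longrightarrow}\pi_1(N)\to\pi_1(N(\beta_n))\cong\Gamma_n$;
\item[$(iii)$] $X_0=\rho_0^*(Y_0)$ for a principal component $Y_0$ of $X(N)$.
\end{itemize}
\end{thm}
This contains Theorem 1.5 of \cite{BB}. There the $\rho_n$ are assumed to be cocompact and of non-zero volume, and alternative (a) asserts only that the $\alpha_n$ converge projectively to a boundary slope.

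\begin{thm}\label{domination}
Let $M$ be a small hyperbolic knot manifold with a filling $M(\alpha_0)$ which dominates no hyperbolic manifold. Let $\alpha_1,\alpha_2,\ldots$ be distinct slopes and $f_n:M(\alpha_n)\to V_n$ dominations of hyperbolic manifolds. Then there are a hyperbolic knot manifold $N$, a domination $g:M\to N$ and, along a subsequence, slopes $\beta_n$ and homeomorphisms $V_n\cong N(\beta_n)$ for which
$$\begin{array}{ccc}
M & \stackrel{g}{\longrightarrow} & N \\
\downarrow & & \downarrow \\
M(\alpha_n) & \stackrel{f_n}{\longrightarrow} & V_n\cong N(\beta_n)
\end{array}$$
commutes up to homotopy. If the $f_n$ are strict, so is $g$.
\end{thm}
This is Theorem 1.7 of \cite{BB} without the hypothesis that the $\alpha_n$ do not accumulate projectively at a boundary slope. The neighbourhoods of boundary slopes excluded in \cite[Theorem 1.8]{BB} are therefore unnecessary (see \S\ref{minimal}).

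\begin{cor}\label{hminimal}
Let $M$ be a small, ${\cal H}$-minimal, hyperbolic knot manifold with a filling which dominates no hyperbolic manifold. Then $M(\alpha)$ is ${\cal H}$-minimal for all but finitely many slopes $\alpha$.
\end{cor}

The proof in \cite{BB}, which is the only one we know of, runs as follows. Volumes of representations bound the volumes of the manifolds $\HH^3/\Gamma_n$. The results of J\o rgensen and Marden \cite{JM} compare algebraic and geometric limits. The J\o rgensen--Thurston theory of manifolds of bounded volume and the hyperbolic Dehn filling theorem then identify the $\HH^3/\Gamma_n$ with fillings of the limit. To treat maps, one applies all this to finite covers of the $V_n$, takes a second geometric limit, and shows that the covering maps stabilize on the thick parts.

We keep the division into unbounded and convergent sequences, and we take one geometric limit of groups. The other ingredients just listed are replaced by two elementary arguments. First, $\partial M$ bounds in $M$, so a cusp torus of the limit bounds too, and this alone forces the limit to have finite volume. Second, the loop theorem recognizes the Dehn fillings. Neither argument needs the homomorphisms to be surjective, so characters and maps are handled at once. The removal of the boundary slope hypothesis comes from a third observation: if $S$ is an essential surface in a small knot manifold $M$, then $S\cup\partial M$ carries $\pi_1(M)$.

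Several of these ideas have precedents. Boileau and Boyer use the bounding torus to count the cusps of the limit once its volume is known to be finite \cite[Theorem 4.15]{BB}. They show that discrete representations become elementary on a surface associated to an ideal point \cite[Theorem 4.7]{BB}. Our Lemmas \ref{carries} and \ref{abelian} extend to all essential surfaces the handlebody argument which they give for surfaces with at most two boundary curves \cite[Corollary 4.13]{BB}. Steps 1 and 3 in the proof of Theorem \ref{convergent} are standard arguments about geometric limits (\cite{Jo}, \cite{JM}, \cite{CEG}, \cite[Chapter 7]{MT}), written out here in full. A different method, due to Agol and Liu \cite{AL}, factors homomorphisms from any finitely presented group through the complement of a short geodesic, after a root of the meridian has been adjoined. We do not use it.

\subsection{Organization of the paper}

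Section \ref{varieties} states the classical facts about character varieties that we need, and \S\ref{kleinian} does the same for Kleinian groups. Unbounded sequences are treated in \S\ref{sec:unbounded} and convergent ones in \S\ref{sec:convergent}. The two theorems are deduced in \S\ref{proofs} and the corollary in \S\ref{minimal}.

\section{Varieties of characters}\label{varieties}

\subsection{Generalities}

Let $W$ be a compact manifold. For $\gamma\in\pi_1(W)$ define a regular function on $X(W)$ by $\tau_\gamma(\chi_\rho)=(\tr\rho(\gamma))^2$. Note also that the trace of a commutator $[A,B]$ of elements of $PSL_2(\C)$ is well defined, by lifting $A$ and $B$ to $SL_2(\C)$.
\begin{itemize}
\item[(X1)] Finitely many of the $\tau_\gamma$ embed $X(W)$ as a closed algebraic subset of some $\C^m$ \cite[\S 2]{HP}. So a sequence in $X(W)$ is bounded if and only if each $\tau_\gamma$ is bounded on it.
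\item[(X2)] A sequence of irreducible representations with bounded characters has a subsequence which converges after its terms are suitably conjugated. (See \cite[Corollary 2.1]{CL} and \cite[\S 1.4]{CS} for $SL_2(\C)$. The case of $PSL_2(\C)$ follows by lifting to representations of a free group.)
\end{itemize}

\subsection{Culler-Shalen theory}

By a {\it curve} in $X(M)$ we mean an irreducible algebraic curve which contains an irreducible character. For small manifolds, the basic theorem of Culler and Shalen reads as follows.

\begin{prop}\label{cs}
{\rm (\cite{CS}, \cite[\S\S 1.2--1.3]{CGLS}; for $PSL_2(\C)$, \cite[\S 4]{BZ})}
Let $M$ be a small knot manifold and $\{\chi_{\rho_n}\}$ an unbounded sequence on a curve in $X(M)$. There is an essential surface $S\subset M$ with $\partial S\neq\emptyset$ such that, along a subsequence, \\
$(1)$ $\tr[\rho_n(a),\rho_n(b)]\to2$ for all $a,b\in\pi_1(S)$; \\
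$(2)$ $\tau_\alpha(\chi_{\rho_n})\to\infty$ for every slope $\alpha$ other than that of $\partial S$.
\qed
\end{prop}
Here the subsequence tends to an ideal point, and $S$ is a component of a surface dual to the associated action on a tree. Part (1) expresses the reducibility of edge groups at the ideal point. Part (2) holds because two slopes with finite trace there would yield a closed essential surface.

We recall two well-known consequences (cf.\ \cite{CCGLS}).

\begin{cor}\label{curves}
Let $M$ be a small knot manifold. \\
$(1)$ On a curve in $X(M)$, the function $\tau_\alpha$ is constant for at most one slope $\alpha$, and such an $\alpha$ is a boundary slope. \\
$(2)$ A component of $X(M)$ containing an irreducible character $\chi$ has dimension at most $1$.
\end{cor}

\pf An affine curve is unbounded, so (1) follows from Proposition \ref{cs}(2). If (2) failed, each $\tau_\alpha$ would be constant on some curve through $\chi$, and every slope would be a boundary slope. But there are only finitely many boundary slopes \cite{Hat}.
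\qed

\section{Sequences of discrete characters}

\subsection{Torsion-free Kleinian groups}\label{kleinian}

We use four classical facts. In the first three, for which see \cite{MT}, $\Gamma$ is a torsion-free Kleinian group.
\begin{itemize}
\item[(K1)] A subgroup of $\Gamma$ is elementary if and only if it is abelian. It is then trivial, infinite cyclic, or a rank two group of parabolics, and its non-trivial elements all have the same one or two fixed points in $S^2_\infty$. In particular, non-trivial elements of $\Gamma$ have abelian centralizers in $\Gamma$.
\item[(K2)] (J\o rgensen's inequality \cite{Jo}.) If $A,B\in\Gamma$ and $|(\tr A)^2-4|+|\tr[A,B]-2|<1$, then $A$ and $B$ commute.
\item[(K3)] Each subgroup $\Z^2$ of $\Gamma$ lies in the fundamental group of a properly embedded cusp $T^2\times[0,\infty)\subset\HH^3/\Gamma$ of finite volume.
\item[(K4)] (Chabauty compactness \cite[\S 3.1]{CEG}.) Any sequence of Kleinian groups has a subsequence $\{\Gamma_n\}$ which {\it converges geometrically} to a closed subgroup $G$ of $PSL_2(\C)$. This means that each element of $G$ is the limit of a sequence $\gamma_n\in\Gamma_n$, and that $G$ contains all accumulation points of all sequences $\gamma_n\in\Gamma_n$.
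\end{itemize}

\subsection{Unbounded sequences}\label{sec:unbounded}

In this subsection $M$ is a small knot manifold. In the two lemmas, $S\subset M$ is an essential surface and $\alpha$ is the slope of $\partial S$.

\begin{lemma}\label{carries}
The homomorphism $\pi_1(S\cup\partial M)\to\pi_1(M)$ is surjective.
\end{lemma}

\pf Let $H$ be a component of the exterior of the connected set $Y=S\cup\partial M$. It is a copy of a component of $M$ cut along $S$, so it is irreducible and $\pi_1$-injective in $M$. Compress $\partial H$ in $H$ as far as possible. If only spheres remain, $H$ is a handlebody. Otherwise we obtain a closed surface $F$ of positive genus which is $\pi_1$-injective in $H$, and hence in $M$. By smallness $F$ cuts off a collar of $\partial M$. This collar contains $S$, because $Y$ is connected and misses $F$. But a $\pi_1$-injective surface in $T^2\times[0,1]$ with non-empty boundary in $T^2\times\{0\}$ is a boundary parallel disc or annulus, whereas $S$ is essential.

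So every $H$ is a handlebody, and $M$ is obtained from a regular neighbourhood of $Y$ by attaching $2$-handles and $3$-handles.
\qed

\begin{lemma}\label{abelian}
Let $\rho$ be a non-elementary homomorphism from $\pi_1(M)$ to a torsion-free Kleinian group. If $\rho(\pi_1(S))$ is abelian, then $\rho(\alpha)=1$.
\end{lemma}

\pf Suppose that $\rho(\alpha)\neq1$. In the universal cover of $M$, call a component of the preimage of $S$, or of the preimage of $\partial M$, a {\it sheet}. The stabilizer of a sheet $\Sigma$ is conjugate to $\pi_1(S)$ or $\pi_1(\partial M)$, so its image under $\rho$ is abelian and non-trivial. Let $E(\Sigma)\subset S^2_\infty$ be the fixed set shared by the non-trivial elements of this image (K1).

Two distinct sheets which meet share a line lying over $\partial S$. A conjugate of $\alpha$ preserves this line and hence both sheets, so they have the same set $E$. The union of the sheets is connected by Lemma \ref{carries}. Thus $E(\Sigma)$ is independent of $\Sigma$. Since $E(\gamma\Sigma)=\rho(\gamma)E(\Sigma)$, this set of one or two points is invariant under $\rho$, a contradiction.
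\qed

\begin{prop}\label{unbounded}
Let $\rho_n$ be non-elementary homomorphisms from $\pi_1(M)$ to torsion-free Kleinian groups. If they have pairwise distinct slopes, then their characters are bounded.
\end{prop}

\pf Otherwise, by Corollary \ref{curves}(2), an unbounded subsequence lies on a curve. Take the surface $S$ and the subsequence given by Proposition \ref{cs}. For $a,b\in\pi_1(S)$ put $A_n=\rho_n(a)$, $B_n=\rho_n(b)$ and $C_n=[A_n,B_n]$. The traces of $C_n$, $[C_n,A_n]$ and $[C_n,B_n]$ all tend to $2$. By (K2), $C_n$ commutes with $A_n$ and $B_n$ for $n\gg0$. This forces $C_n=1$, since otherwise $A_n$ and $B_n$ would be non-commuting elements of its abelian centralizer.

As $\pi_1(S)$ is finitely generated, $\rho_n(\pi_1(S))$ is abelian for $n\gg0$. By Lemma \ref{abelian} all these $\rho_n$ have the slope of $\partial S$, contrary to hypothesis.
\qed

\subsection{Convergent sequences}\label{sec:convergent}

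In the next theorem $M$ need not be small and the $\rho_n$ need not be surjective.

\begin{thm}\label{convergent}
Let $M$ be a knot manifold, $\Gamma_n$ torsion-free Kleinian groups, and $\rho_n:\pi_1(M)\to\Gamma_n$ non-elementary homomorphisms with pairwise distinct slopes $\alpha_n$. Suppose that $\rho_n\to\rho_0$. After passing to a subsequence, there are
\begin{itemize}
\item[$(a)$] a hyperbolic knot manifold $N$, with holonomy group $\Gamma=\pi_1(N)$, and a domination $g:M\to N$ which is a covering on the boundary and satisfies $g_\#=\rho_0$;
\item[$(b)$] homomorphisms $\theta_n:\Gamma\to\Gamma_n$ which converge to the inclusion $\Gamma\subset PSL_2(\C)$ and satisfy $\rho_n=\theta_n\circ\rho_0$;
\item[$(c)$] slopes $\beta_n$ and homeomorphisms $N(\beta_n)\cong\HH^3/\Gamma_n$ under which the inclusion $N\to N(\beta_n)$ induces $\theta_n$. Moreover, $g_\#(\alpha_n)$ is a multiple of $\beta_n$.
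\end{itemize}
\end{thm}

\pf {\it Step 1: the limit group.} Some open neighbourhood $U$ of $1$ meets every $\Gamma_n$ trivially. For suppose that non-trivial elements $A_k\in\Gamma_{n_k}$ tend to $1$. The images under the $\rho_n$ of a finite generating set of $\pi_1(M)$ are bounded. So by (K2), $A_k$ centralizes the image of $\rho_{n_k}$ for $k\gg0$, contrary to (K1). The existence of $U$ implies the following, along any subsequence:
$$\mbox{if $\gamma_n,\gamma_n'\in\Gamma_n$ have the same limit, then $\gamma_n=\gamma_n'$ for $n\gg0$.}\eqno{(*)}$$

By (K4) we may assume that $\Gamma_n$ converges geometrically to a group $\Gamma$, which contains the image of $\rho_0$. It meets $U$ trivially, so it is discrete. It is also torsion-free: if $\gamma_n\to\gamma$ and $\gamma^k=1$ with $k\geq1$, then $(*)$ gives $\gamma_n^k=1$, hence $\gamma_n=1$, for $n\gg0$. Similarly, an element of $\pi_1(\partial M)$ killed by $\rho_0$ is killed by $\rho_n$ for $n\gg0$. It is then a multiple of two distinct slopes, and so is trivial. Thus $\rho_0$ is injective on $\pi_1(\partial M)$.

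\medskip\noindent
{\it Step 2: the limit manifold.} By (K3), $\rho_0(\pi_1(\partial M))\cong\Z^2$ lies in the group of a cusp of $\HH^3/\Gamma$. Remove the interior of this cusp. What remains is an aspherical manifold $N$, not yet known to be compact, with fundamental group $\Gamma$ and with boundary a $\pi_1$-injective torus $T$. The injection $\rho_0:\pi_1(\partial M)\to\pi_1(T)$ is induced by a covering $\partial M\to T$ of some degree $d\neq0$. As $N$ is aspherical, this covering extends to a map $g:M\to N$ inducing $\rho_0$.

The class $g_*[M]\in H_3(N,T)$ has boundary $d\,[T]\neq0$ in $H_2(T)$. Hence $H_3(N,\partial N)\neq0$, so $N$ is compact, and $g$ has degree $d$. The manifold $\HH^3/\Gamma$ is the union of $N$ and one cusp, which proves (a).

In particular $\Gamma$ is finitely presented. Write each generator as a limit of elements of the $\Gamma_n$. By $(*)$ these elements satisfy the relations for $n\gg0$, so they define homomorphisms $\theta_n:\Gamma\to\Gamma_n$ converging to the inclusion. Applying $(*)$ to the images of the generators of $\pi_1(M)$ gives $\rho_n=\theta_n\circ\rho_0$ for $n\gg0$. This proves (b).

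\medskip\noindent
{\it Step 3: $\theta_n$ is induced by an embedding.} View $\HH^3$ as the hyperboloid in $\mathbb R^{3,1}$, on which isometries act linearly, and let $r$ be the radial projection of the future timelike cone onto $\HH^3$. Choose a compact set $K\subset\HH^3$ which projects onto $N$, and a smooth, compactly supported function $\phi\geq0$ on $\HH^3$ which is positive on $K$. On the open set $\Omega=\Gamma\cdot\{\phi>0\}$ define
$$D_n(x)=r\Big(\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}x)\;\theta_n(\gamma)\gamma^{-1}x\Big).$$
Reindexing the sum shows that $D_n(\gamma x)=\theta_n(\gamma)D_n(x)$. The sum is locally finite and $\theta_n(\gamma)\gamma^{-1}\to1$ for each $\gamma$, so $D_n$ tends to the identity in the $C^1$ topology on compact subsets of $\Omega$. Hence for $n\gg0$, $D_n$ descends to an immersion $k_n:N\to\HH^3/\Gamma_n$ inducing $\theta_n$.

Suppose that infinitely many $k_n$ are not injective. For these $n$ there are $x_n,y_n\in K$ in different $\Gamma$-orbits, and $\gamma_n\in\Gamma_n$, with $D_n(x_n)=\gamma_nD_n(y_n)$. The $\gamma_n$ are then bounded, so along a subsequence $x_n\to x$, $y_n\to y$ and $\gamma_n\to\gamma\in\Gamma$, where $x=\gamma y$. By $(*)$, $\gamma_n=\theta_n(\gamma)$ for $n\gg0$, and so $D_n(x_n)=D_n(\gamma y_n)$. The points $x_n$ and $\gamma y_n$ are distinct and both tend to $x$. This is impossible, since $C^1$ convergence makes $D_n$ injective on a fixed ball about $x$ for $n\gg0$. So we may assume that every $k_n$ is an embedding, and we identify $N$ with its image.

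\medskip\noindent
{\it Step 4: the complement of $N$ is a solid torus.} The non-trivial element $g_\#(\alpha_n)$ of $\pi_1(T)$ is killed by $\theta_n$. By the loop theorem $T$ has a compressing disc in $\HH^3/\Gamma_n$, which lies outside $N$ because $T$ is $\pi_1$-injective in $N$. Let $\beta_n$ be the slope of its boundary. The union $N'$ of $N$ and a regular neighbourhood of the disc is bounded by a sphere. Since $\HH^3/\Gamma_n$ is irreducible, this sphere bounds a ball, and the ball is not $N'$ because $\theta_n$ is non-trivial. Therefore $\HH^3/\Gamma_n$ is obtained from $N'$ by attaching a ball. In other words, it is $N(\beta_n)$.

Finally, $\theta_n$ maps $\pi_1(T)/\langle\beta_n\rangle\cong\Z$ onto a group containing $\rho_n(\pi_1(\partial M))\cong\Z$, and hence does so injectively. Thus $g_\#(\alpha_n)\in\langle\beta_n\rangle$, which completes (c).
\qed

\subsection{Characters, domination, and Dehn filling}\label{proofs}

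\noindent{\bf Proof of Theorem \ref{characters}.} By Corollary \ref{curves}(2), $X_0$ is a curve, so any infinite set of the $\chi_n$ is Zariski dense in it. If $\rho_n(\pi_1(\partial M))$ were trivial or parabolic for infinitely many $n$, we would have $\tau_\alpha\equiv4$ on $X_0$ for every slope $\alpha$, contrary to Corollary \ref{curves}(1). So by (K1), $\rho_n$ has a slope $\alpha_n$ for $n\gg0$. If one slope $\alpha$ occurs infinitely often, then $\tau_\alpha\equiv4$ on $X_0$, and (a) holds by the same corollary.

Otherwise we may assume that the $\alpha_n$ are distinct. By Proposition \ref{unbounded} and (X2), after conjugating and passing to a subsequence, $\rho_n$ converges to some $\rho_0$. Apply Theorem \ref{convergent}. As $g$ is a covering on the boundary and has non-zero degree, $\rho_0=g_\#$ is injective on $\pi_1(\partial M)$ and its image has finite index in $\Gamma$. In particular $\rho_0$ is discrete, non-elementary and torsion-free. Its volume \cite{Dun} is obtained by extending $g$ as a product over the cusp and integrating the pulled-back volume form, so it equals $\pm\deg(g)\,{\rm vol}(\HH^3/\Gamma)\neq0$. Assertion (ii) follows from parts (b) and (c) of Theorem \ref{convergent}.

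It remains to prove (iii). We may assume that the characters of the $\theta_n$ lie in one component $Y_0$ of $X(N)$. This component contains their limit, so it is principal. The Zariski closure of $\rho_0^*(Y_0)$ is irreducible and contains the $\chi_n$, so it contains, and hence equals, the component $X_0$. The constructible set $\rho_0^*(Y_0)$ therefore omits at most finitely many points of $X_0$.

Now each $\gamma\in\Gamma$ has a power $\gamma^k$, $k\geq1$, in the image of $\rho_0$, and $\tau_{\gamma^k}$ is a non-constant polynomial in $\tau_\gamma$. By (X1), $\rho_0^*:X(N)\to X(M)$ is proper. So $\rho_0^*(Y_0)$ is closed in the classical topology, and is all of $X_0$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{domination}.} Write the closed manifold $V_n$ as $\HH^3/\Gamma_n$, and let $\rho_n:\pi_1(M)\to\Gamma_n$ be induced by $f_n|M$. Its image has finite index in $\Gamma_n$, so it is non-elementary.

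Suppose that $\rho_n$ kills $\pi_1(\partial M)$. Since $V_n$ is aspherical, $f_n$ can be homotoped to be constant on the filling solid torus. Extending $f_n|M$ by a constant then gives a map $M(\alpha_0)\to V_n$ of the same degree, which is excluded. Hence $\rho_n(\pi_1(\partial M))$ is a non-trivial torsion-free quotient of $\pi_1(\partial M)/\langle\alpha_n\rangle\cong\Z$, and $\rho_n$ has slope $\alpha_n$.

By Proposition \ref{unbounded} and (X2), after conjugating the pairs $(\Gamma_n,\rho_n)$ and passing to a subsequence, the $\rho_n$ converge. Theorem \ref{convergent} supplies $N$, $g$, the $\beta_n$ and the homeomorphisms $V_n\cong N(\beta_n)$. The two maps $M\to V_n$ in the diagram induce $\rho_n$ and $\theta_n\circ\rho_0$. These are equal and $V_n$ is aspherical, so the maps are homotopic.

For the last assertion we argue essentially as in \cite{BB}. Suppose that $N\cong M$. A self-map of a hyperbolic manifold has degree at most $1$ in absolute value \cite[Chapter 6]{Thu}, so $\deg(g)=\pm1$. Thus $g|\partial M$ is a homeomorphism and $g_\#$ is onto. Finitely generated linear groups are Hopfian, so $g_\#$ is an isomorphism. By Waldhausen's theorem \cite[Theorem 6.1]{Wal}, a map of hyperbolic knot manifolds with these two properties is homotopic, relative to the boundary, to a homeomorphism. This homeomorphism sends $\alpha_n$ to $\beta_n$ by Theorem \ref{convergent}(c). Hence $M(\alpha_n)\cong V_n$, and $f_n$ is not strict.
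\qed

\section{${\cal H}$-minimal fillings}\label{minimal}

\noindent{\bf Proof of Corollary \ref{hminimal}.} If the conclusion failed, there would be strict dominations $M(\alpha_n)\to V_n$ with the $V_n$ hyperbolic and the $\alpha_n$ distinct. By Theorem \ref{domination}, $M$ would strictly dominate a hyperbolic knot manifold, contrary to its ${\cal H}$-minimality.
\qed

\footnotesize
\begin{thebibliography}{CCGLS}

\bibitem[AL]{AL} I. Agol and Y. Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. \textbf{25} (2012), 151--187.

\bibitem[BB]{BB} M. Boileau and S. Boyer, \emph{On character varieties, sets of discrete characters, and nonzero degree maps}, Amer. J. Math. \textbf{134} (2012), 285--347; arXiv:math/0701384.

\bibitem[BZ]{BZ} S. Boyer and X. Zhang, \emph{On Culler-Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111}, 1987, 3--92.

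\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

\bibitem[CL]{CL} D. Cooper and D. Long, \emph{Roots of unity and the character variety of a knot complement}, J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 90--99.

\bibitem[CGLS]{CGLS} M. Culler, C. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[CS]{CS} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem[Dun]{Dun} N. Dunfield, \emph{Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. \textbf{136} (1999), 623--657.

\bibitem[Hat]{Hat} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

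\bibitem[HP]{HP} M. Heusener and J. Porti, \emph{The variety of characters in $PSL_2(\C)$}, Bol. Soc. Mat. Mexicana \textbf{10} (2004), 221--237; arXiv:math/0302075.

\bibitem[Jo]{Jo} T. J\o rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem[JM]{JM} T. J\o rgensen and A. Marden, \emph{Algebraic and geometric convergence of Kleinian groups}, Math. Scand. \textbf{66} (1990), 47--72.

\bibitem[MT]{MT} K. Matsuzaki and M. Taniguchi, \emph{Hyperbolic manifolds and Kleinian groups}, Oxford University Press, 1998.

\bibitem[Thu]{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1980.

\bibitem[Wal]{Wal} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}
\end{document}
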